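\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Rep}{\mathscr{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\Sob}{\mathcal{H}}
\newcommand{\DD}{\widetilde{\nabla}}
\newcommand{\GG}{\widetilde{\Gamma}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\rat}{\rho_{\mathrm{an}}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Dbundle}{\mathcal{D}et}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

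\begin{document}

\title[Holomorphy of refined analytic torsion]
{A short proof that refined analytic torsion on a manifold with boundary
is holomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Vertman showed that the refined analytic torsion of a manifold
with boundary depends weakly holomorphically on the representation of the
fundamental group. We give a short proof, which yields holomorphy at all
points of the representation variety, singular or not. The graded zeta
function is written as a single trace which makes sense for non-flat
connections, and Hartogs' lemma carries its holomorphic dependence on the
parameters from the half-plane of convergence to the origin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}\label{S:intro}

The analytic torsion of Ray and Singer \cite{RS}, like the Reidemeister torsion
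on which it is modelled, can be viewed as a norm on the determinant line of
the cohomology of a flat bundle. To obtain an invariant which is holomorphic in
the monodromy one needs an element of this line. Farber and Turaev \cite{FT}
found such an element combinatorially. For closed manifolds of odd dimension,
Braverman and Kappeler \cite{BK1,BK2} constructed one analytically and called it
the refined analytic torsion. Related complex valued torsions are due to
Burghelea and Haller \cite{BH} and to Cappell and Miller \cite{CM}. Vertman
\cite{Ve} defined a refined analytic torsion $\rat$ for manifolds with boundary
by coupling the relative and the absolute de Rham complexes.

For closed manifolds, holomorphy was established in \cite{BK3}. The argument
there is analytic at the regular points of the representation variety, and it
reaches the singular points by computing the ratio with the Farber--Turaev
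torsion. Braverman and Vertman \cite[\S5]{BV} showed that Vertman's torsion is
\emph{weakly holomorphic}, that is, continuous everywhere and holomorphic at the
regular points. The present note gives a simpler proof of their theorem, in the
following stronger form.

Let $(M,g)$ be a compact connected oriented Riemannian manifold of odd
dimension $m$, whose boundary may be empty. Choosing $L$ generators of
$\pi_1=\pi_1(M)$, we regard the representation variety
$\Rep=\operatorname{Hom}(\pi_1,GL_n(\C))$ as an algebraic subset of the complex
manifold $\mathcal G=GL_n(\C)^L$. A function on $\Rep$ is \emph{holomorphic}
if it is locally the restriction of a holomorphic function on an open subset of
$\mathcal G$. Such a function is in particular weakly holomorphic. The
determinant line bundle $\Dbundle\to\Rep$ is recalled in \S\ref{S:bundle}.

\begin{Thm}\label{T:main}
The refined analytic torsion $\rat$ is a nowhere vanishing holomorphic section
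of $\Dbundle$ over all of $\Rep$. On the set $\Rep_0$ of acyclic
representations, where $\Dbundle$ is canonically trivial, $\rat$ is a
holomorphic function.
\end{Thm}

The torsion is the product of a graded determinant and a finite dimensional
factor, and the main difficulty is the determinant. In \cite{BV} one restricts
to a holomorphic curve in $\Rep$, lifts it to a family of flat connections which
is complex differentiable at one point, differentiates the projections onto the
two halves of the grading, and checks the Cauchy--Riemann equation by the
variation formula for determinants. None of these steps is needed here.
Instead we make three observations.
\begin{enumerate}
\item An explicit formula gives connections which depend holomorphically on a
point of an open subset of the \emph{smooth} space $\mathcal G$. They need to be
flat only over $\Rep$. Singular points of $\Rep$ then play no special role.
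\item By a symmetry of Vertman's complex, the graded zeta function is an
elementary multiple of one trace, with a weight independent of the connection.
This trace is also defined for non-flat connections.
\item The trace is holomorphic in the parameters where it converges, and it
continues analytically for each fixed value of the parameters. By Hartogs'
lemma the continuation is automatically holomorphic in the parameters. No
uniform asymptotic expansion and no variation formula is required.
\end{enumerate}

Several ingredients come from earlier work. For the finite dimensional factor
we follow \cite{BK3,BV} in transporting a basis by the spectral projection and
integrating over cells. Their mapping cone is replaced by
Lemma~\ref{L:finite}, which in substance belongs to the theory of Knudsen and
Mumford \cite{KM}; we give a direct proof that takes care of the signs. Local
analytic sections of the monodromy map were constructed by Fine, Kirk and
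Klassen \cite{FKK}, see also Goldman and Millson \cite{GM}, and the averaging
used in Lemma~\ref{L:conn} is a standard device. Formulas for the graded
determinant in terms of Laplacians and an eta invariant appear in
\cite{BK2,Ve,Hu}; Lemma~\ref{L:trace} is such a formula, with the eta term
removed by the symmetry.

We use no result of \cite{BV}, and we do not discuss the gluing formulas
obtained there. Besides standard elliptic theory and the de Rham theorem, we
rely on the construction of $\rat$ for one fixed flat bundle, recalled in
\S\ref{S:torsion}, and on two classical theorems stated in \S\ref{SS:classical}.

\section{Vertman's refined analytic torsion}\label{S:torsion}

This section fixes notation and recalls the definitions of \cite{BK2,Ve}.

\subsection{Determinant lines}
For a finite dimensional graded space $C=\bigoplus_{j=0}^mC^j$ put
$\Det C=\bigotimes_j(\det C^j)^{(-1)^j}$. We write
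$c\odot c'\in\Det(C\oplus C')$ for the fusion of $c\in\Det C$ and
$c'\in\Det C'$, with the sign of \cite[\S2.6]{BK2}. Fusion depends only on the
graded spaces. A differential on $C$ determines the canonical isomorphism
$\phi:\Det C\to\Det H^\bullet(C)$ of \cite[\S2.4]{BK2}. We need only two of its
properties:
\begin{equation}\label{E:phi}
\phi\circ\Det\Psi=\Det H(\Psi)\circ\phi,
\qquad
\phi(c\odot c')=\phi(c)\odot\phi(c').
\end{equation}
The first holds for every isomorphism of complexes $\Psi$, directly from the
definition. The second holds for direct sums of complexes
\cite[Lemma~2.7]{BK2}.

\subsection{The odd signature operator}\label{SS:B}
Let $\pi_1$ act on the universal cover $\tM$ from the left. For $\alpha\in\Rep$,
forms with values in the flat bundle $E_\alpha$ are the $\C^n$-valued forms
$\omega$ on $\tM$ with $\gamma^*\omega=\alpha(\gamma)\omega$ for all
$\gamma\in\pi_1$, and the flat connection is $\nabla=d$.

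Fix $E=E_\alpha$ and an auxiliary Hermitian metric on it. Let $\Sob^k$ be the
Sobolev space of order $k$ of forms with values in $E\oplus E$, and let
$\iota:\partial M\to M$ be the inclusion. On $j$-forms put
$\Gamma=i^{(m+1)/2}(-1)^{j(j+1)/2}*$, so that $\Gamma^2=1$. Set
\[
\DD=\nabla_{\min}\oplus\nabla_{\max},\qquad
\GG=\begin{pmatrix}0&\Gamma\\ \Gamma&0\end{pmatrix},\qquad
\B=\GG\DD+\DD\GG .
\]
The domain of $\B$ in $\Sob^0$ does not involve the connection. It is
\[
\dom=\{(\omega_1,\omega_2)\in\Sob^1:\
\iota^*\omega_1=0,\ \iota^*\Gamma\omega_2=0\}.
\]
The following facts are part of the construction in \cite[\S3]{Ve}.
\begin{enumerate}
\item[(a)] $\B$ is the sum of a self-adjoint operator with domain $\dom$ and a
smooth bundle endomorphism. The boundary problems $\B$ and $\B^2$ are strongly
elliptic with respect to $\C\setminus\mathbb R^*$ and
$\C\setminus\mathbb R^+$, respectively, in the sense of \cite[\S1.11]{Gi}.
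\item[(b)] $\B^2$ preserves degrees and commutes with $\DD$ and $\GG$. Its
generalized eigenspaces $X$ are finite dimensional complexes of smooth forms.
For a non-zero eigenvalue, $X$ is acyclic and
\[
X=X_+\oplus X_-,\qquad X_+=X\cap\ker\DD\GG,\qquad X_-=X\cap\ker\DD .
\]
The even parts $X_\pm^{\even}$ are invariant under $\B$.
\item[(c)] For $\lambda\ge0$ let $W_\alpha$ be the sum of the generalized
eigenspaces of $\B^2$ with eigenvalues of modulus at most $\lambda$.
Integration of forms identifies $H^\bullet(W_\alpha)$ with
$H^\bullet(M,\partial M;E_\alpha)\oplus H^\bullet(M;E_\alpha)$.
\end{enumerate}

\subsection{The definition of the torsion}
Choose non-zero $w_j\in\det W_\alpha^j$ with $w_{m-j}=\GG w_j$. The
\emph{refined torsion element} is
\begin{equation}\label{E:small}
\rho_{[0,\lambda]}(\alpha)=\phi(w),\qquad
w=\pm\,w_0\otimes w_1^{-1}\otimes\dots\otimes w_m^{-1},
\end{equation}
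where the sign, specified in \cite[\S4]{BK2}, depends only on the numbers
$\dim W_\alpha^j$. The element $w$ does not depend on the choice of the $w_j$.

Let $\theta\in(-\pi,0)$ be an Agmon angle for the part of $\B$ complementary to
$W_\alpha$, and define powers using arguments in $(\theta,\theta+2\pi)$. For
large $\RE s$ the \emph{graded zeta function} is
\begin{equation}\label{E:zeta}
\zeta_{\gr}(s,\alpha)=\sum_X\Big(\Tr\big(\B|_{X_+^{\even}}\big)^{-s}
-\Tr\big(-\B|_{X_-^{\even}}\big)^{-s}\Big),
\end{equation}
where $X$ runs over the generalized eigenspaces of $\B^2$ with eigenvalues of
modulus greater than $\lambda$. It continues meromorphically and is regular at
$s=0$. The \emph{graded determinant} is $\exp(-\zeta_{\gr}'(0,\alpha))$, and
\begin{equation}\label{E:rat}
\rat(\alpha)=\kappa\cdot\exp\big(-\zeta_{\gr}'(0,\alpha)\big)\cdot
\rho_{[0,\lambda]}(\alpha).
\end{equation}
Here $\kappa\neq0$ corrects the metric anomaly and depends only on $(M,g)$ and
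$n$. The element \eqref{E:rat} is independent of $\lambda$, of $\theta$ and of
the Hermitian metric \cite[\S\S3--4]{Ve}.

\section{The determinant line bundle}\label{S:bundle}

We recall the holomorphic structure on $\Dbundle$ and prove the one algebraic
lemma that we need.

\subsection{The combinatorial section}
The fibre of $\Dbundle$ over $\alpha$ is
\[
\Det H^\bullet(M,\partial M;E_\alpha)\otimes\Det H^\bullet(M;E_\alpha).
\]
By fusion we identify it with the determinant line of the direct sum of the two
cohomologies. Fix a smooth triangulation $(K,K')$ of $(M,\partial M)$ and a lift
$\tilde e\subset\tM$ of each oriented simplex $e$. Evaluation on the lifts
identifies $C^\bullet(K,K';\alpha)\oplus C^\bullet(K;\alpha)$ with a complex
$(C,\partial_\alpha)$. The graded space $C$ is independent of $\alpha$, and the
entries of $\partial_\alpha$ are integer combinations of entries of the matrices
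$\alpha(\gamma)$. The standard basis gives an element $c\in\Det C$, and we put
\[
\tau(\alpha)=\phi_{(C,\partial_\alpha)}(c).
\]
By \eqref{E:phi} this is, up to a constant sign, the section $\tau$ of
\cite[\S3]{BV}. A section of $\Dbundle$ is called (weakly) holomorphic if its
ratio with $\tau$ is (weakly) holomorphic.

\subsection{Families of quasi-isomorphisms}

\begin{Lem}\label{L:finite}
Let $W$ and $C$ be finite dimensional spaces graded by $0,\dots,m$, and let
$w\in\Det W$ and $c\in\Det C$ be non-zero. For $\alpha$ in an open subset of
$\Rep$ let $f_\alpha:(W,d_\alpha)\to(C,\partial_\alpha)$ be a
quasi-isomorphism. Suppose that the entries of $d_\alpha$, $\partial_\alpha$,
$f_\alpha$ are holomorphic. Then
\begin{equation}\label{E:finite}
\Det H(f_\alpha)\,\phi_{(W,d_\alpha)}(w)
=u(\alpha)\,\phi_{(C,\partial_\alpha)}(c)
\end{equation}
with a nowhere vanishing holomorphic function $u$.
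\end{Lem}

\begin{proof}
We turn $f_\alpha$ into an isomorphism by adding constant acyclic complexes.
We work near a point $\alpha_0$ and abbreviate the index $\alpha_0$ to $0$.
Choose graded decompositions
\[
W=B\oplus Y\oplus N,\qquad C=\ker\partial_0\oplus N',
\]
with $B=\im d_0$ and $B\oplus Y=\ker d_0$. Let $p:W\to B$ be the projection.
Define acyclic complexes $S$ and $S'$, independent of $\alpha$, by
\begin{align*}
S^j&=B^j\oplus B^{j+1}, &&\text{with differential } (x,y)\mapsto(y,0),\\
S'^j&=N'^j\oplus N'^{j-1}, &&\text{with differential } (x,y)\mapsto(0,x).
\end{align*}
Since $d_\alpha^2=0$ and $\partial_\alpha^2=0$, the maps
\[
q_\alpha:W\to S,\quad v\mapsto(pv,\,p\,d_\alpha v),\qquad
i_\alpha:S'\to C,\quad (x,y)\mapsto x+\partial_\alpha y
\]
are chain maps. Hence so is
\[
\Psi_\alpha=\begin{pmatrix}f_\alpha&i_\alpha\\ q_\alpha&0\end{pmatrix}:
W\oplus S'\longrightarrow C\oplus S,
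\]
and $H(\Psi_\alpha)=H(f_\alpha)$.

The map $q_0$ is onto with kernel $Y$. The map $i_0$ is injective with image
$N'\oplus\im\partial_0$. Since $f_0$ is a quasi-isomorphism, it maps $Y$
bijectively onto a complement of this image. Thus $\Psi_0$ is bijective, and so
is $\Psi_\alpha$ for $\alpha$ near $\alpha_0$.

Choose $\sigma\in\Det S$ and $\sigma'\in\Det S'$ with
$\phi(\sigma)=\phi(\sigma')=1$, and define $u$ by
\[
\Det\Psi_\alpha\,(w\odot\sigma')=u(\alpha)\,(c\odot\sigma).
\]
In fixed bases $u$ is a non-zero constant times
$\prod_j(\det\Psi^j_\alpha)^{(-1)^j}$, so it is holomorphic and nowhere zero.
Applying $\phi$ and using \eqref{E:phi} gives \eqref{E:finite}.
\end{proof}

\subsection{Two consequences}\label{SS:conseq}
First, the triangulation may be replaced by any CW-decomposition of
$(M,\partial M)$ without changing the holomorphic structure. Indeed, a cellular
approximation of the identity induces a quasi-isomorphism of the two cochain
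complexes. Its entries are integer combinations of entries of the
$\alpha(\gamma)$, so Lemma~\ref{L:finite} applies.

Second, let $\Rep_0\subset\Rep$ be the open set on which $(C,\partial_\alpha)$
is acyclic. There the lemma applies with $W=0$ and gives $1=u\,\tau$. So $\tau$
is a holomorphic function on $\Rep_0$.

\section{Holomorphy of the graded determinant}\label{S:det}

Fix $\alpha_0\in\Rep$ and put $E=E_{\alpha_0}$. Below, $U$ is an open
neighbourhood of $\alpha_0$ in $\mathcal G$, which will be shrunk finitely many
times. We write $z$ for points of $U$ and $\alpha$ for points of $\Rep\cap U$.
The aim of this section is the following statement.

\begin{Prop}\label{P:det}
One can choose $U$ and $\lambda$ so that $\theta=-\pi/2$ is admissible in
\eqref{E:zeta} for all $\alpha\in\Rep\cap U$, and $\zeta_{\gr}'(0,\alpha)$ is the
restriction of a holomorphic function on $U$.
\end{Prop}

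\subsection{Two classical theorems}\label{SS:classical}
The first is the heat trace expansion for a single operator, see
\cite{Se}, \cite[\S1.11]{Gi} and \cite[Chapters~3 and~4]{Gr}.

\begin{Thm}\label{T:heat}
Let $\Delta$ be a second order differential operator on a vector bundle over
$M$, with differential boundary conditions, which is strongly elliptic with
respect to $\C\setminus\mathbb R^+$. Then $e^{-t\Delta}$ is of trace class for
$t>0$, and for every smooth bundle endomorphism $Q$ there is an expansion
\[
\Tr\big(Qe^{-t\Delta}\big)\sim\sum_{j\ge0}a_j\,t^{(j-m)/2},\qquad t\to0^+.
\]
\end{Thm}

The second is Hartogs' lemma.

\begin{Thm}\label{T:hartogs}
Let $\Sigma\subset\C$ be open and connected, let $\Sigma_0\subset\Sigma$ be open
and non-empty, and let $U$ be a complex manifold. Suppose that
$Z:\Sigma\times U\to\C$ is holomorphic on $\Sigma_0\times U$, and that
$Z(\cdot,z)$ is holomorphic on $\Sigma$ for each $z\in U$. Then $Z$ is
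holomorphic on $\Sigma\times U$.
\end{Thm}

For concentric discs $\Sigma_0\subset\Sigma$ this is
\cite[Lemma~2.2.11]{Ho}, applied to each coordinate of $U$ and combined with
the theorem on separate analyticity \cite[Theorem~2.2.8]{Ho}. The general case
follows by using a chain of discs. Note that no bound and no continuity in $z$
is assumed outside $\Sigma_0\times U$.

\subsection{A holomorphic family of connections}
Write each $\gamma\in\pi_1$, once and for all, as a word in the generators.
Evaluating this word on $z\in\mathcal G$ gives a matrix $z(\gamma)$. It is
holomorphic in $z$ and equals $\alpha(\gamma)$ when $z=\alpha\in\Rep$. Choose
$\chi\in C_c^\infty(\tM)$ with $\sum_\gamma\gamma^*\chi=1$, and define the locally
finite sum
\begin{equation}\label{E:F}
F_z(x)=\sum_{\gamma\in\pi_1}\chi(\gamma^{-1}x)\,z(\gamma)\,\alpha_0(\gamma)^{-1},
\qquad x\in\tM .
\end{equation}
Since $F_{\alpha_0}=1$, we may assume that $F_z$ is invertible on the compact
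set $\supp\chi$ for all $z\in U$. Put
\begin{equation}\label{E:A}
A_z=\sum_{\gamma\in\pi_1}\alpha_0(\gamma)^{-1}\,
\gamma^*\big(\chi\,F_z^{-1}dF_z\big)\,\alpha_0(\gamma).
\end{equation}

\begin{Lem}\label{L:conn}
The formula $\nabla_z=d+A_z$ defines connections on $E$, and $A_z$ is
holomorphic in $z\in U$ in every $C^k$-norm. For $\alpha\in\Rep\cap U$,
multiplication by $F_\alpha$ is an isomorphism of bundles with connection
$(E,\nabla_\alpha)\to(E_\alpha,d)$.
\end{Lem}

\begin{proof}
Reindexing \eqref{E:A} gives
$\gamma^*A_z=\alpha_0(\gamma)A_z\alpha_0(\gamma)^{-1}$, so $A_z$ is a one-form on
$M$ with values in $\End E$. Holomorphy is clear, since both sums are finite
on compact sets. For a representation $\alpha$, reindexing \eqref{E:F} gives
\[
\gamma^*F_\alpha=\alpha(\gamma)\,F_\alpha\,\alpha_0(\gamma)^{-1}.
\]
Hence $F_\alpha$ is invertible on all of $\tM$ and maps $E$ to $E_\alpha$.
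Moreover, the summand in \eqref{E:A} equals
$(\gamma^*\chi)F_\alpha^{-1}dF_\alpha$. Thus $A_\alpha=F_\alpha^{-1}dF_\alpha$,
which says that $\nabla_\alpha=F_\alpha^{-1}\circ d\circ F_\alpha$.
\end{proof}

From now on we use $F_\alpha$ to replace $E_\alpha$ by $(E,\nabla_\alpha)$.

\subsection{Complex powers}\label{SS:powers}
For every $z\in U$, whether or not $\nabla_z$ is flat, define $\B_z$ on the fixed
domain $\dom$ by the formula of \S\ref{SS:B}, and put $\Delta_z=\B_z^2$. By (a)
and Lemma~\ref{L:conn},
\[
\B_z=D+V_z,
\]
where $D$ is self-adjoint and $V_z$ is a holomorphic family of bundle
endomorphisms. Strong ellipticity depends only on the leading symbols of an
operator and of its boundary conditions, so $\B_z$ and $\Delta_z$ are strongly
elliptic. By elliptic regularity,
$\B_z-\nu:\dom\cap\Sob^{k+1}\to\Sob^k$ is an isomorphism whenever $\nu$ is not in
the spectrum. It is holomorphic in $(\nu,z)$, and so is its inverse. Therefore
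\[
R_z(\mu):=(\mu-\Delta_z)^{-1}=-(\B_z-\sqrt\mu)^{-1}(\B_z+\sqrt\mu)^{-1}
\]
is, off the spectrum, a holomorphic function of $(\mu,z)$ with values in the
bounded operators $\Sob^k\to\Sob^{k+2}$, for every $k\ge0$.

We may assume that $\|V_z\|\le b$ on $U$. By the Neumann series,
\begin{equation}\label{E:res}
\|(\B_z-\nu)^{-1}\|\le(|\IM\nu|-b)^{-1}\qquad\text{for }|\IM\nu|>b .
\end{equation}
Fix $\lambda>4b^2$ such that the circle $|\mu|=\lambda$ misses the spectrum of
$\Delta_{\alpha_0}$. After shrinking $U$ it misses that of every $\Delta_z$. By
\eqref{E:res}, an eigenvalue $\nu$ of $\B_z$ with $|\nu|^2>\lambda$ satisfies
$|\IM\nu|<|\nu|/2$. So $\theta=-\pi/2$ is admissible, and the eigenvalues of
$\Delta_z$ outside the circle satisfy $|\arg\mu|<\pi/3$. Also by \eqref{E:res},
\begin{equation}\label{E:ray}
\|R_z(\mu)\|\le4/|\mu|\qquad\text{for }\mu\le-\lambda,\ z\in U .
\end{equation}

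Let $\Lambda=\{|\mu|>\lambda\}\setminus(-\infty,0]$. Using the principal branch
of $\mu^{-s}$, define for $\RE s>0$
\[
\Pi_z=\frac1{2\pi i}\oint_{|\mu|=\lambda}R_z(\mu)\,d\mu,\qquad
P_z(s)=\frac1{2\pi i}\int_{\partial\Lambda}\mu^{-s}R_z(\mu)\,d\mu .
\]
Thus $\Pi_z$ is the spectral projection for $|\mu|<\lambda$, and $P_z(s)$ is the
complex power $\Delta_z^{-s}(1-\Pi_z)$. Let $Q$ be the bundle endomorphism
acting as $(-1)^{j+1}j$ on forms of degree $j$, and set
\[
Z(s,z)=\Tr\big(Q\,P_z(s)\big).
\]

\begin{Lem}\label{L:Z}
The function $Z$ is defined for $\RE s>m$ and extends holomorphically to
$\Sigma\times U$, where $\Sigma=\C\setminus\{\pm\frac12,\pm1,\pm\frac32,\dots\}$.
\end{Lem}

\begin{proof}
By \eqref{E:ray} the integral $P_z(s)$ converges locally uniformly, so it is a
bounded operator on $\Sob^0$ which is holomorphic in $(s,z)$ for $\RE s>0$. For
$s=1$ the two integrals along the ray cancel and only the circle remains. Hence
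$P_z(1):\Sob^k\to\Sob^{k+2}$ is holomorphic for all $k$. The inclusion
$\Sob^{2m}\to\Sob^0$ is of trace class. So for $\RE s>m$ the operator
$P_z(s)=P_z(1)^mP_z(s-m)$ is holomorphic in the trace norm, and $Z$ is
holomorphic on $\{\RE s>m\}\times U$.

Now fix $z$. With $\mathbf\Gamma$ denoting Euler's function, we have for
$\RE s>m$
\[
Z(s,z)=\frac1{\mathbf\Gamma(s)}\int_0^\infty t^{s-1}
\Tr\big(Qe^{-t\Delta_z}(1-\Pi_z)\big)\,dt .
\]
The trace decays exponentially as $t\to\infty$, because the spectrum outside the
circle lies in $\RE\mu>\lambda/2$. As $t\to0$ it has an expansion in the powers
$t^{(j-m)/2}$, by Theorem~\ref{T:heat} and because $\Pi_z$ has finite rank. The
integral therefore continues meromorphically, with at most simple poles in
$\frac12\mathbb Z$. A pole at $0$ is cancelled by $1/\mathbf\Gamma(s)$. Thus
$Z(\cdot,z)$ extends holomorphically to $\Sigma$ for each $z$, and
Theorem~\ref{T:hartogs} completes the proof.
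\end{proof}

\subsection{The graded zeta function as a trace}

\begin{Lem}\label{L:trace}
For $\alpha\in\Rep\cap U$ and $\theta=-\pi/2$,
\[
\zeta_{\gr}(s,\alpha)=\tfrac12\big(1+e^{-i\pi s}\big)\,Z(s/2,\alpha).
\]
\end{Lem}

\begin{proof}
Let $X$ be the generalized eigenspace of $\Delta_\alpha$ for an eigenvalue $\mu$
with $|\mu|>\lambda$. The involution
$\varepsilon(\omega_1,\omega_2)=(\omega_1,-\omega_2)$ preserves $\dom$, commutes
with $\DD_\alpha$ and anticommutes with $\GG$. So it anticommutes with
$\B_\alpha$ and preserves $X_\pm^{\even}$. On each of these two spaces the
eigenvalues $\sqrt\mu$ and $-\sqrt\mu$ of $\B_\alpha$ therefore have equal
algebraic multiplicities. On our branch
$(-\sqrt\mu)^{-s}=e^{-i\pi s}\mu^{-s/2}$, so $X$ contributes to \eqref{E:zeta}
the term
\[
\tfrac12\big(1+e^{-i\pi s}\big)\,\mu^{-s/2}\,
\big(\dim X_+^{\even}-\dim X_-^{\even}\big).
\]
By (b), $\DD_\alpha$ maps $X_+^j$ bijectively onto $X_-^{j+1}$. With
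$n_j=\dim X_+^j$, so that $n_{-1}=n_m=0$, we get
\begin{align*}
\dim X_+^{\even}-\dim X_-^{\even}&=\sum_j(-1)^jn_j\\
&=\sum_j(-1)^{j+1}j\,(n_j+n_{j-1})=\Tr Q|_X .
\end{align*}
Since $\Delta_\alpha$ preserves degrees, Lidskii's theorem applied in each degree
gives $Z(s/2,\alpha)=\sum_X\mu^{-s/2}\Tr Q|_X$ for large $\RE s$. This proves the
identity for large $\RE s$, and hence for the continuations.
\end{proof}

\subsection{Proof of Proposition~\ref{P:det}}
Take $U$ and $\lambda$ as in \S\ref{SS:powers}. By Lemma~\ref{L:trace},
\begin{equation}\label{E:der}
\zeta_{\gr}'(0,\alpha)=\tfrac12\,\partial_sZ(0,\alpha)-\tfrac{i\pi}2\,Z(0,\alpha).
\end{equation}
By Lemma~\ref{L:Z} the right hand side extends holomorphically to $U$.
\hfill$\square$

\section{Holomorphy of the torsion}\label{S:proof}

It remains to treat the factor $\rho_{[0,\lambda]}$. We keep the notation of
\S\ref{S:det}.

\subsection{The complex of small eigenvalues}
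Put $W=\im\Pi_{\alpha_0}$ and $T_z=\Pi_z|_W$. Each
$\Pi_z:\Sob^k\to\Sob^{k+2}$ is holomorphic in $z$, and $\Pi_z^2=\Pi_z$. Hence, by
the Sobolev embedding, $T_z$ is holomorphic as a map from $W$ to forms of class
$C^1$. Shrink $U$ so that $\Pi_z$ has constant rank and
$\Pi_{\alpha_0}T_z\in\End W$ is invertible. Then $T_z:W\to\im\Pi_z$ is bijective,
with inverse $(\Pi_{\alpha_0}T_z)^{-1}\Pi_{\alpha_0}$. Define
\begin{align*}
d_z&=(\Pi_{\alpha_0}T_z)^{-1}\,\Pi_{\alpha_0}\,\DD_z\,T_z:\ W\to W,\\
f_z&=J_zT_z:\ W\to C,
\end{align*}
where $J_z$ is the integration map
\[
J_z(\omega_1,\omega_2)=\bigg(\Big(\int_{\tilde e}F_z\,\omega_1\Big)_{e\notin K'},\
\Big(\int_{\tilde e}F_z\,\omega_2\Big)_{e\in K}\bigg).
\]
The entries of $d_z$ and $f_z$ are holomorphic on $U$.

\subsection{Proof of Theorem~\ref{T:main}}
Let $\alpha\in\Rep\cap U$. By (b), $T_\alpha$ is an isomorphism of complexes
$(W,d_\alpha)\to(W_\alpha,\DD_\alpha)$ which commutes with $\GG$. Hence it takes
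the element $w\in\Det W$ of \eqref{E:small} to the corresponding element of
$\Det W_\alpha$. The signs agree because the dimensions do. By
Lemma~\ref{L:conn}, $J_\alpha$ is the de Rham map of $E_\alpha$, so it induces the
identification (c). Thus $f_\alpha:(W,d_\alpha)\to(C,\partial_\alpha)$ is a
quasi-isomorphism, and by \eqref{E:phi} and Lemma~\ref{L:finite},
\[
\rho_{[0,\lambda]}(\alpha)=\Det H(f_\alpha)\,\phi_{(W,d_\alpha)}(w)
=u(\alpha)\,\tau(\alpha)
\]
with $u$ holomorphic and nowhere zero. Combining this with \eqref{E:rat} and
\eqref{E:der}, we obtain on $\Rep\cap U$
\[
\frac{\rat(\alpha)}{\tau(\alpha)}=\kappa\,u(\alpha)\,
\exp\Big(\tfrac{i\pi}2\,Z(0,\alpha)-\tfrac12\,\partial_sZ(0,\alpha)\Big).
\]
By Proposition~\ref{P:det} this function is holomorphic, and it has no zeros.
Since $\alpha_0\in\Rep$ was arbitrary, the first assertion follows. The second
follows from the first, because $\tau$ is a holomorphic function on $\Rep_0$ by
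\S\ref{SS:conseq}.
\hfill$\square$

\end{document}
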